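\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbf P}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\XX}{\mathcal X}
\newcommand{\II}{\mathcal I}
\newcommand{\BB}{\mathcal B}
\newcommand{\DD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm e}
\newcommand{\dt}{\partial_t}
\newcommand{\les}{\lesssim}
\newcommand{\lea}{\lessapprox}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\wick}[1]{{:}\,#1\,{:}}
\newcommand{\re}{\operatorname{Re}}

\title{Global solutions of negative regularity for the cubic wave equation}
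\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct global solutions of the Wick ordered defocusing cubic wave equation on $\T^d$, $d\geq3$, for almost all Gaussian data of Sobolev regularity greater than $-\min(\frac14,\frac1{d-1})$. They grow at most polynomially in time, and they are unique in dimensions $3$ and $4$.
\end{abstract}
\maketitle

\section{Introduction}
This article continues the work of Burq, Thomann and Tzvetkov \cite{BTT} on the cubic wave equation with random data of infinite energy. Extending the three dimensional analysis of \cite{BT}, they obtained global weak solutions on $\T^d$, $d\geq 3$, for almost all data of any regularity $s>0$, and they asked what happens when $s<0$. We show that, after renormalisation, global existence persists below $s=0$ in every dimension.

Since \cite{BTT}, uniqueness for $d=4$ and $s>0$ has been proved by Pocovnicu \cite{Po} and Oh--Pocovnicu \cite{OP2}, and higher powers have been treated at positive regularity \cite{OP1,La}. For $s<0$, Oh, Pocovnicu and Tzvetkov \cite{OPT} solved the renormalised equation on $\T^3$ locally in time for $s>-1/4$, showed that the renormalisation cannot be dispensed with, and left global existence open. The global results we know of for the undamped wave equation below $L^2$ either rely on an invariant Gibbs measure, as in \cite{BDNY}, or concern logarithmically divergent fields, as in \cite{GKOT}. For the BBM equation, Forlano \cite{Fo} recently went beyond the logarithmic case. The arguments of \cite{GKOT,Fo} use the $I$-method and need a subcritical energy, whereas here the energy is critical for $d=4$ and supercritical for $d\geq5$.

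We turn to the setting. Let $d\geq3$, endow $\T^d=(\R/2\pi\Z)^d$ with the normalised Lebesgue measure, and put $\Box=\dt^2-\Delta$ and $\HH^s=H^s(\T^d)\times H^{s-1}(\T^d)$. The energy of the equation $\Box u+u^3=0$ is
\[
\EE(u)=\frac12\int_{\T^d}\big((\dt u)^2+|\nabla u|^2\big)+\frac14\int_{\T^d}u^4,
\]
and it is finite on $\XX=(H^1\cap L^4)\times L^2$.

The random data are defined as follows. Let $\sigma>0$ and let $(a_n)_{n\in\Z^d\setminus\{0\}}$ be real numbers with
\begin{equation}\label{coef}
|a_n|\leq C|n|^{\sigma-d/2}.
\end{equation}
Let $g_n$ be complex random variables whose real and imaginary parts are independent standard Gaussians. We consider the free wave
\[
z(t,x)=\re\sum_{n\neq0}a_ng_n\e^{i(n\cdot x+|n|t)},\qquad (u_0,u_1)=(z,\dt z)(0).
\]
When $a_n=a_{-n}$, the law of $(u_0,u_1)$ is a Gaussian measure of the type considered in \cite{BTT}. Almost surely $(u_0,u_1)\in\HH^s$ for all $s<-\sigma$, and $(u_0,u_1)\notin\HH^{-\sigma}$ if \eqref{coef} is an equality.

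Let $\Pi_R$ be the projector on the frequencies $|n|\leq R$, with $R$ dyadic, and let $c_R=\sum_{|n|\leq R}a_n^2$ be the variance of $\Pi_Rz$. For $\varphi\in\XX$ the truncated problem is
\begin{equation}\label{trunc}
\Box u_R+u_R^3-3c_Ru_R=0,\qquad (u_R,\dt u_R)(0)=\Pi_R(u_0,u_1)+\varphi .
\end{equation}
By a \emph{Leray solution} we mean a distributional solution such that $(u_R,\dt u_R)$ is weakly continuous from $\R$ to $\XX$ and $\EE(u_R)-\frac32c_R\|u_R\|_{L^2}^2$ never exceeds its initial value. The Galerkin method provides such solutions. For $\sigma<1/4$, the functions $(\Pi_Rz)^2-c_R$ and $(\Pi_Rz)^3-3c_R\Pi_Rz$ converge to distributions $\wick{z^2}$ and $\wick{z^3}$. We say that $u=z+U$ solves $\Box u+\wick{u^3}=0$ with data $(u_0,u_1)+\varphi$ if
\begin{equation}\label{eq}
\Box U+U^3+3U^2z+3U\wick{z^2}+\wick{z^3}=0,\qquad (U,\dt U)(0)=\varphi,
\end{equation}
with $(U,\dt U)\in\mathcal C(\R;\HH^{1/2})$ and $U\in L^\infty_{loc}(\R;L^4)$. All the products make sense in this class (see Section \ref{s.det}). Our result is the following.

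\begin{theo}\label{main}
Let $d\geq3$ and assume \eqref{coef} with
\[
0<\sigma<\gamma:=\min\Big(\frac14,\frac1{d-1}\Big).
\]
There are $C,c>0$ and a random variable $X\geq1$, with $\PP(X>\lambda)\leq C\e^{-\lambda^c}$, such that almost surely the following holds for every $\varphi\in\XX$.
\begin{itemize}
\item[(i)] Problem \eqref{eq} has a global solution such that, for all $t\in\R$,
\begin{equation}\label{growth}
\|(U,\dt U)(t)\|_{\HH^{1/2}}^2+\|U(t)\|_{L^4}^4\leq C\EE(\varphi)+C(X+|t|)^C .
\end{equation}
More precisely, for any sequence $(u_R)$ of Leray solutions of \eqref{trunc}, the functions $U_R=u_R-\Pi_Rz$ satisfy \eqref{growth}, the sequence $(U_R,\dt U_R)$ is relatively compact in $\mathcal C(\R;\HH^{1/2})$, and all its limit points solve \eqref{eq}.
\item[(ii)] If $d=3$ or $d=4$, exactly one solution of \eqref{eq} belongs to $L^3_{loc}(\R;L^6)$. It is the limit of the whole sequence $U_R$, when $u_R$ is the solution of \eqref{trunc} in $L^3_{loc}(\R;L^6)$.
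\end{itemize}
\end{theo}

\begin{rema}
Unlike \cite{BTT}, we use Gaussian variables and a pointwise condition on the coefficients. Some condition beyond Sobolev regularity is unavoidable: for the randomisation of a general element of $\bigcap_{s<0}\HH^s$ the Wick powers need not exist \cite{OOPT}. Up to a random element of $\XX$, the data of \cite{OPT} are of our form with $d=3$ and $\sigma<1/4$. The renormalisation constant used there differs from $3c_R$ by a fixed number, which is immaterial (it only shifts the number $\kappa$ of Section \ref{s.unif}). Thus Theorem \ref{main} is global in the entire range of \cite{OPT}.
\end{rema}

Here is the idea of the proof. In \cite{BT,BTT} the energy of the nonlinear part $w$ is driven by $\int\dt w\,w^2z$, and this costs $\|z\|_{L^\infty}$. We replace each dyadic block $z_M$ of $z$ by a wave travelling in the potential $3w^2$. Linear evolutions adapted to the solution go back to Bringmann \cite{Br1} and Deng--Nahmod--Yue \cite{DNY}, where the potential is independent of $z_M$. A weak solution may depend on $z_M$ in an arbitrary way, and we replace independence by counting. If $w$ has energy $E$, the equation forces it to be close to an element $W$ of a deterministic set of cardinality about $\exp(EM^{d-2-2\gamma})$. By Gaussian concentration, for each of these $W$ the data of $z_M$ can be moved to data which are typical for the potential $3W^2$. The energy cost is about $EM^{2\sigma-2\gamma}$, which is linear in $E$ and summable in $M$.

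Several questions remain. We do not claim that $\gamma$ is optimal. The condition $\gamma\leq1/(d-1)$ is used only in Lemma \ref{cover}, and we do not know whether a range independent of $d$ is possible. For $d=3$ we do not reach the regularity $-1/2$ of the Gibbs measure, up to which local theories are available \cite{OWZ,BDNY}. Finally, as in \cite{BTT}, we prove no uniqueness for $d\geq5$; note that for $d=9$ even smooth solutions can blow up \cite{CIP}.

Section \ref{s.stoch} contains the probabilistic estimates. In Section \ref{s.unif} we bound the solutions of \eqref{trunc} uniformly in $R$, and in Section \ref{s.lim} we deduce Theorem \ref{main}.

\section{Stochastic estimates on linear waves}\label{s.stoch}
\subsection{Projectors and notation}
The letters $K,L,M,N,R$ denote dyadic integers. Let $S_K=\chi(|D|/K)$, where $\chi$ is smooth, equal to $1$ on $[0,1]$ and supported in $[0,2)$. Put $P_1=S_1$ and $P_K=S_K-S_{K/2}$. These operators are uniformly bounded on $L^p$, $1\le p\le\infty$. For $k\in\mathcal C_0^\infty(\R^d)$, writing the multipliers as convolutions gives
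\begin{equation}\label{comm}
\|(1-S_K)f\|_{L^p}\les K^{-1}\|\nabla f\|_{L^p},\qquad
\|[k(D/K),V]f\|_{L^p}\les K^{-1}\|\nabla V\|_{L^p}\|f\|_{L^\infty}.
\end{equation}

Set $\delta=\gamma-\sigma$ and $\nu=\delta/2$. We fix a small $\eps>0$, take $N$ large, and work on $[0,T]$ with $T=N^\eps$. Unless stated otherwise, $L,M>N$. We write $A\lea B$ for $A\les M^{C\eps}B$, where $C$ depends only on $d$. We choose $\eps$ so small, and then $N$ so large, that $T\leq N^{\nu/2}$ and that each of the finitely many bounds $A\lea M^{-\delta}B$ below implies $A\leq M^{-\nu}B$. Our norms are
\[
\|f\|_p=\|f\|_{L^\infty([0,T];L^p(\T^d))},\qquad \|f\|_{p,*}=\|f\|_p+\|\jb D^{-1}\dt f\|_p .
\]
A function is called \emph{regular} if it is $W^{2,\infty}$ in time with values in a finite dimensional space of real trigonometric polynomials. The solution of $\Box f=F$ with zero data is denoted by $\II F$.

Let $z_M=(\Pi_M-\Pi_{M/2})z$. It depends only on $g^M=(g_n)_{M/2<|n|\leq M}$, which we view as a standard Gaussian vector in a real Euclidean space. We put
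\[
z_{<M}=\sum_{N<L<M}z_L,\qquad Z_{k,M}=\wick{(z_{<M}+z_M)^k}-\wick{z_{<M}^k},\qquad \xi_M=-\II Z_{3,M},
\]
each Wick power being taken with the variance of the field concerned. In particular $Z_{2,M}=2z_{<M}z_M+\wick{z_M^2}$.

\subsection{The free wave}
\begin{lemm}\label{sup}
Let $M\geq N$. Let $Y(t,x)$ be a polynomial of degree at most $3$ in finitely many Gaussian variables, with Lipschitz coefficients. If $\|Y(t,x)\|_{L^2_\omega}\les\lambda$ and $\|\nabla_{t,x}Y(t,x)\|_{L^2_\omega}\les M^d\lambda$ on $[0,T]\times\T^d$, then $\PP(\|Y\|_\infty\geq M^\eps\lambda)\leq\exp(-M^{\eps/2})$.
\end{lemm}
\begin{proof}
Use $\|Y\|_{L^\infty_{t,x}}\les\|Y\|_{L^p_{t,x}}^{1-\theta}\|Y\|_{W^{1,p}_{t,x}}^\theta$, with $\theta=(d+1)/p$ and $p$ large and fixed. The Minkowski inequality and hypercontractivity bound the $L^k_\omega$ norm of $\|Y\|_\infty$ by $Ck^{3/2}M^{\eps/8}\lambda$ for $k\geq p$. Apply the Markov inequality with $k=M^{\eps/2}$.
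\end{proof}
In our applications the bound on $\nabla_{t,x}Y$ follows at once from the Bernstein inequality and the equation satisfied by $Y$, and we shall not repeat it.

For $k\leq3$, the Fourier coefficients of $\wick{(\Pi_Mz)^k}-\wick{(\Pi_{M/2}z)^k}$ at a given time are uncorrelated, vanish for $|n|>3M$, and have variance $\les M^{2k\sigma-d}$. By Lemma \ref{sup} and the Borel--Cantelli lemma we recover the classical fact that, almost surely,
\begin{equation}\label{wick}
\wick{(\Pi_Rz)^k}\longrightarrow\wick{z^k}\quad\text{in }\mathcal C(\R;W^{-k(\sigma+\nu),\infty}),\qquad k=1,2,3.
\end{equation}
The next lemma contains a multilinear smoothing estimate. For $d=3$ the lattice count in its proof is due to Bringmann \cite{Br2}.

\begin{lemm}\label{free}
Outside an event of probability $\exp(-N^c)$, we have $\sup_{[0,T]}\EE(\Pi_Kz)\leq N^3$ for all $K\leq N$, and for all $M>N$
\[
\|z_M\|_{\infty,*}\lea M^\sigma,\qquad \|\xi_M\|_{\infty,*}\lea M^{2\sigma-1}.
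\]
\end{lemm}
\begin{proof}
By Lemma \ref{sup} it suffices to estimate pointwise variances, and only $\xi_M$ needs an argument. We claim that for $L\geq1$, $k\in\Z^d$ and any interval $J$ of length one,
\begin{equation}\label{count}
\#\{m\in\Z^d:\ |m|\leq L,\ |m|\pm|k-m|\in J\}\les L^d\big(L^{-1}+\jb k^{-1}\big).
\end{equation}
We may assume $k\neq0$, and replace the cardinality by the volume of the same set in $\R^d$, with $L$ and $J$ enlarged by $O(1)$. In the coordinates $s_1=|x|$, $s_2=|k-x|$, $\vartheta\in\mathbb S^{d-2}$, the volume element is $\varrho^{d-3}s_1s_2|k|^{-1}ds_1ds_2d\vartheta$, where $\varrho\les L$ is the distance to the line $\R k$. The volume is therefore $\les L^{d-1}(L+|k|)/|k|$, as claimed.

The covariance of the stationary field $Z_{3,M}$ is six times the difference of the cubes of the covariances of $z_{<M}+z_M$ and of $z_{<M}$. Expanding it and integrating in time, we bound the variances of $\xi_M(t,x)$ and $\jb D^{-1}\dt\xi_M(t,x)$ by
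\[
CT^4M^{2\sigma-d}\sum_{\pm}\sum_{|n|\leq3M}\ \sum_{0<|n_2|,|n_3|\leq M}
\frac{\jb n^{-2}\,|n_2|^{2\sigma-d}\,|n_3|^{2\sigma-d}}{\jb{|n|\pm|n-n_2-n_3|\pm|n_2|\pm|n_3|}^{2}} .
\]
By \eqref{count}, the sum in $n_2$ contributes $\les1+M^{2\sigma}\jb{n-n_3}^{-1}$. The sum in $n$ then contributes $\les M^{d-2}$, and the sum in $n_3$ contributes $\les M^{2\sigma}$. The total is $\les T^4M^{4\sigma-2}$.
\end{proof}

\subsection{Waves adapted to a potential}
We use Gaussian concentration in the following form.

\begin{lemm}\label{move}
Let $G$ be an open set of Gaussian measure at least $1/2$ in the space of $g^M$. It may depend on $(g^L)_{L<M}$, with a Borel graph. Then there is $\tilde g\in G$, a Borel function of $(g^L)_{L\leq M}$, such that $\PP(|\tilde g-g^M|>3\sqrt I)\leq\e^{-I}$ for all $I\geq1$.
\end{lemm}
\begin{proof}
Enumerate the rational points, and take the first one which lies in $G$ at distance less than $\operatorname{dist}(g^M,G)+1$ from $g^M$. Conditionally on $(g^L)_{L<M}$, the Gaussian isoperimetric inequality \cite{Bo} gives $\PP(\operatorname{dist}(g^M,G)>\lambda)\leq\e^{-\lambda^2/2}$.
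\end{proof}

\begin{lemm}\label{modul}
Let $W$ be a deterministic real function with $(W,\dt W)\in L^\infty([0,T];\XX)$. There is a regular function $y=y_M[W]$, Borel in $g^M$ and with spectrum in $M/4\leq|n|\leq2M$, such that
\begin{equation}\label{orth}
\int_0^t\!\!\int_{\T^d}\dt W\,(\Box y+3W^2y)=0\qquad\text{for all }t\in M^{-\gamma}\N\cap[0,T],
\end{equation}
and such that, for every $E\geq\sup_{[0,T]}\EE(W)$,
\begin{equation}\label{y1}
\|y\|_{\infty,*}\lea M^\sigma,\qquad \|\Box y\|_2\lea E^{1/2}M^\sigma,\qquad
\|\Box y+3W^2y\|_{4/3}\lea E^{3/4}M^{\sigma-1}.
\end{equation}
Moreover, for each $I\geq M^\gamma$, outside an event of probability $\e^{-I}$ the function $v=y-z_M$ satisfies
\begin{equation}\label{y2}
\begin{aligned}
\|v\|_{2,*}&\lea E^{1/2}M^{\sigma-1}+I^{1/2}M^{\sigma-d/2},\\
\|(v,\dt v)(0)\|_{\HH^1}&\lea E^{1/2}M^{\sigma-1}+I^{1/2}M^{1+\sigma-d/2}.
\end{aligned}
\end{equation}
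\end{lemm}
\begin{proof}
Let $m,\tilde m$ be smooth real functions of $|D|/M$, supported in $[1/4,2]$ and $[1/8,4]$ respectively, with $m=1$ on $[1/2,1]$ and $m\tilde m=m$. Put
\[
V=3\min(W^2,M^2),\qquad \Gamma=\tilde m|D|^{-1/2},\qquad \BB(t)=\tfrac12\Gamma V(t)\Gamma .
\]
For a vector $g$, let $\psi=\psi[g]$ solve the finite dimensional linear system
\[
\dt\psi=i(|D|+\BB)\psi,\qquad\psi(0)=\sum_{M/2<|n|\leq M}a_ng_n\e^{in\cdot x},
\]
and let $y[g]=\re\,m\psi[g]$. Since $\BB$ is self-adjoint, $\|\psi(t)\|_{L^2}=\|\psi(0)\|_{L^2}\les M^{\sigma-d/2}|g|$. By the Bernstein inequality, the linear map $g\mapsto\psi[g](t,x)$ has norm $\les M^\sigma$.

For $y=y[g]$, condition \eqref{orth} consists of at most $TM^\gamma$ real linear equations on $g$. Let $1-\pi$ be the orthogonal projector on their solution space, so that $\operatorname{rank}\pi\le TM^\gamma$. By Lemma \ref{sup} and the Markov inequality, the set
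\[
G=\big\{g:\ |\pi g|^2<4TM^\gamma,\ \ \|\psi[(1-\pi)g]\|_\infty<M^{\sigma+\eps}\big\}
\]
has measure at least $1/2$. With $\tilde g$ from Lemma \ref{move}, we set $g'=(1-\pi)\tilde g$, $\psi=\psi[g']$ and $y=y[g']$. Then \eqref{orth} holds. So does the first bound in \eqref{y1}, because $\BB$ has norm $\les M$ on $L^\infty$.

Differentiating the equation gives
\[
\Box\psi=-(|D|\BB+\BB|D|)\psi-\BB^2\psi+i(\dt\BB)\psi .
\]
The second bound in \eqref{y1} follows, since $\|V\|_2+M^{-1}\|\dt V\|_2\les E^{1/2}$ and $V\leq3M^2$. For the third, commute $V$ to the left in $m(|D|\BB+\BB|D|)$ by \eqref{comm}, and use $m|D|\Gamma^2=m$. We get
\[
\|\Box y+Vy\|_{4/3}\les\big(M^{-1}\|\nabla_{t,x}V\|_{4/3}+M^{-2}\|V\|_{8/3}^2\big)\|\psi\|_\infty\les M^{-1}E^{3/4}\|\psi\|_\infty,
\]
because $|\nabla_{t,x}V|\leq6|W||\nabla_{t,x}W|$ and $V^{8/3}\les M^{4/3}W^4$. It remains to note that $0\leq3W^2-V\leq3|W|^3/M$.

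Finally $z_M=\re\,m\e^{it|D|}\psi[g^M](0)$ and $\|\BB\psi\|_2\lea E^{1/2}M^{\sigma-1}$. Outside an event of probability $\e^{-I}$ we have $|g'-g^M|\lea I^{1/2}$. The Duhamel formula for $\psi$ then yields \eqref{y2}.
\end{proof}

Weaker interactions will be removed with the free propagator.

\begin{lemm}\label{born}
Let $\alpha\geq1$. Let $f_1,f_2$ be real Borel functions of $((g^L)_{L<M},t,x)$, with spectrum in $|n|\leq2M$ and such that
\begin{equation}\label{ampl}
|f_1|\leq\alpha M^\gamma,\qquad|f_2|\leq\alpha .
\end{equation}
There is a regular function $\eta$, Borel in $(g^L)_{L\leq M}$, with zero Cauchy data and spectrum in $|n|\leq4M$, such that
\begin{equation}\label{eta1}
\|\eta\|_{\infty,*}\lea\alpha M^{\gamma+\sigma-1},\qquad
\|\eta\|_{2,*}\lea M^{\sigma-1}\big(1+\|f_1\|_2+M^\gamma\|f_2\|_2\big).
\end{equation}
Moreover, for each $I\geq1$, outside an event of probability $\e^{-I}$, the bound $\|z_M\|_\infty\leq M^\gamma$ implies
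\begin{equation}\label{eta2}
\|\Box\eta+f_1z_M+f_2\wick{z_M^2}\|_2\lea\alpha M^{\gamma+\sigma-d/2}I^{1/2}.
\end{equation}
\end{lemm}
\begin{proof}
Freeze $(g^L)_{L<M}$, and let $\Phi[g]$ be $f_1z_M+f_2\wick{z_M^2}$ computed with $g^M=g$. The Fourier coefficients of $z_M(t)$, and those of $\wick{z_M^2}(t)$, are uncorrelated, with variances $\les M^{2\sigma-d}$ and $\les M^{4\sigma-d}$ respectively. Hence for $h\in L^2$
\[
\Big\|\int_{\T^d}h\,\Phi(t)\Big\|_{L^2_\omega}\les M^{\sigma-d/2}\big(\|hf_1(t)\|_{L^2}+M^\sigma\|hf_2(t)\|_{L^2}\big).
\]
First take for $h$ the kernels of $\sin(t|D|)/|D|$ and $\cos(t|D|)/\jb D$, restricted to $|n|\leq4M$. Their $L^2$ norms are $\les TM^{d/2-1}$. With Lemma \ref{sup}, this gives the first bound in \eqref{eta1} for $\II\Phi[g]$, with probability close to $1$. Next take $h=\e^{-in\cdot x}$ and sum over $|n|\leq4M$. This bounds $\Phi(t)$ in $L^2_\omega H^{-1}$ by $CM^{\sigma-1}(\|f_1\|_2+M^\sigma\|f_2\|_2)$. Since $\|\II\Phi\|_{2,*}\les T\|\Phi\|_{L^1_tH^{-1}}$, the second bound holds with probability at least $3/4$.

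Thus the set $G$ of those $g$ for which $\|z_M[g]\|_\infty<M^\gamma$ and $\II\Phi[g]$ satisfies \eqref{eta1}, with strict inequalities and suitable constants, has measure at least $1/2$. We put $\eta=-\II\Phi[\tilde g]$ with $\tilde g$ from Lemma \ref{move}. Then \eqref{eta2} follows from
\[
\Phi[g^M]-\Phi[\tilde g]=\big(f_1+f_2(z_M+z_M[\tilde g])\big)\,z_M[g^M-\tilde g]
\]
and $\|z_M[g]\|_2\les M^{\sigma-d/2}|g|$.
\end{proof}

\section{Uniform bounds for the truncated equation, $s<0$}\label{s.unif}
This section is devoted to the following a priori estimate.

\begin{prop}\label{apriori}
For every large $N$ there is an event $\Omega_N$, with $\PP(\Omega_N^c)\leq\exp(-N^c)$, on which the following holds. For all $R$, all $\varphi\in\XX$ and every Leray solution $u_R$ of \eqref{trunc}, the function $U_R=u_R-\Pi_Rz$ satisfies
\[
\sup_{0\leq t\leq N^\eps}\Big(\|(U_R,\dt U_R)(t)\|^2_{\HH^{(1+\nu)/2}}+\|U_R(t)\|_{L^4}^4\Big)\leq C\big(N^3+\EE(\varphi)\big).
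\]
\end{prop}
We assume $R>N$ and set $\kappa=3c_N\les N^{2\sigma}$. When $R\leq N$ the same proof applies, with $c_R,\Pi_R$ in place of $c_N,\Pi_N$ and with all the sums over $M$ empty.

\subsection{A covering lemma}
For $E\geq1$, let $\cS(E)$ be the set of real functions $w$ such that $(w,\dt w)$ is weakly continuous from $[0,T]$ to $\XX$, $\sup_{[0,T]}\EE(w)\leq E$, and for every $K$ one can write
\[
P_K\Box w=F_1+F_2,\qquad\|F_1\|_1\leq E/K,\quad\|F_2\|_2^2\leq E .
\]
The model for $F_1$ is the cubic term: since $\nabla(w^3)=3w^2\nabla w$,
\begin{equation}\label{cubic}
\|P_K(w^3)\|_1\les K^{-1}\big(1+\sup\nolimits_{[0,T]}\EE(w)\big).
\end{equation}
Given $M$, we define for $K\leq M^{1+\gamma}$
\[
B_K=\max\big(1,\,KM^{-2\gamma},\,K^3M^{-2-2\gamma}\big)\in[1,K],\qquad
[f]_M=\max_{K\leq M^{1+\gamma}}B_K^{-1}\|P_Kf\|_{\infty,*}.
\]

\begin{lemm}\label{cover}
For dyadic $E\geq1$ there are finite sets $\DD_M(E)\subset\cS(E)$, increasing with $E$, such that
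$\log\#\DD_M(E)\lea EM^{d-2-2\gamma}$ and every $w\in\cS(E)$ satisfies $[w-W]_M\leq1$ for some $W\in\DD_M(E)$.
\end{lemm}
\begin{proof}
We follow $P_Kw$ by a free wave, which we correct whenever the error is large at some point. The corrections are counted as in the perceptron theorem \cite{No}.

Fix $K\leq M^{1+\gamma}$ and $w\in\cS(E)$. The function $\Psi=(\dt+i\jb D)P_Kw$ satisfies $\|\Psi(0)\|_{L^2}^2\les E$ and
\[
(\dt-i\jb D)\Psi=F:=F_1+F_2+P_Kw .
\]
Both $\Psi$ and $F$ take values in the space of complex trigonometric polynomials with $|n|\leq2K$. Let $n_K\sim K^d$ be its dimension, and $\mathsf k=\sum_{|n|\leq2K}\e^{in\cdot x}$ its reproducing kernel. Fix a grid of $O(K^d)$ points on which every element of this space reaches half of its supremum norm. Put $\beta=c_0KB_K$ and $\tau=c_0K^{-d}E^{-1}$, where $c_0$ is a small constant.

We define a function $h$ as follows. It starts from $\Psi(0)$ and solves $(\dt-i\jb D)h=F$ outside $\tau\N$. At each time $t\in\tau\N\cap[0,T]$, as long as there are a grid point $x$ and $\iota\in\{\pm1,\pm i\}$ with $\re(\bar\iota h(t,x))>\beta$, we subtract $\beta\iota\,\mathsf k(\cdot-x)/n_K$ from $h(t)$ and record the triple $(t,x,\iota)$. Each correction lowers $\|h(t)\|_{L^2}^2$ by at least $\beta^2/n_K$. When the corrections at time $t$ are finished, $\|h(t)\|_{L^\infty}\leq3\beta$. Between two such times $\|\dt h\|_{L^\infty}\les K^d(\|h\|_{L^\infty}+E)$. Hence $\|h\|_\infty\leq C\beta$, with $C$ independent of $c_0$.

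Let $k$ be the total number of corrections. The $L^2$ identity for $h$ gives
\[
\|h\|_2^2+k\beta^2/n_K\les E+T\beta E/K+TE^{1/2}\|h\|_2 .
\]
Therefore $k\leq k_0:=\lceil CT^2EK^{d-2}/B_K\rceil$, and we note that $k_0\geq E$. There are $k_1\les TEK^{2d}$ possible triples. Regarded as multisets, the possible records thus number at most
\[
\binom{k_0+k_1}{k_0}\leq\big(\e(1+k_1/k_0)\big)^{k_0}\leq(CTK^{2d})^{k_0}.
\]
The record determines $\Psi-h$. So if $w$ and $w'$ have the same record, then $\|P_K(w-w')\|_{\infty,*}\leq C\beta/K\leq B_K$.

It remains to check that $K^{d-2}/B_K\leq M^{d-2-2\gamma}$. For $K\leq M$ the left-hand side is at most $M^{d-3+2\gamma}$, and we use $4\gamma\leq1$. For $M\leq K\leq M^{1+\gamma}$ it equals $K^{d-5}M^{2+2\gamma}$, which is monotone in $K$. Its value at $K=M^{1+\gamma}$ is $M^{(1+\gamma)(d-3)}$, and we use $(d-1)\gamma\leq1$.

We now pick one element of $\cS(E)$ for each family of records, indexed by $K\leq M^{1+\gamma}$, that occurs. We let $\DD_M(E)$ be the union of these selections over the dyadic levels $E'\leq E$.
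\end{proof}

Let $K_0=K_0(M)$ be the largest dyadic integer not exceeding $M^{2\gamma}$, so that $B_K=1$ for $K\leq K_0$. In the space of real trigonometric polynomials with $|n|\leq2K_0$, with the supremum norm, fix a maximal $M^{-1}$-separated subset of the ball of radius $M^\eps$. Let $\mathcal R_M$ be the set of functions on $[0,T]$ with values in this subset which are constant on each interval $[j/K_0,(j+1)/K_0)$. Since $d\geq3$ and $\gamma\leq1/4$,
\begin{equation}\label{netR}
\log\#\mathcal R_M\lea K_0^{d+1}\leq M^{d-4\gamma}.
\end{equation}

\subsection{The correctors}
A \emph{code} of level $E$ up to scale $M$ is a sequence $(W_L,\bar r_L)_{N<L\leq M}$ with $W_L\in\DD_L(E)$ and $\bar r_L\in\mathcal R_L$. Codes are deterministic. To each code we attach random functions $v_M,\zeta_M$ by induction on $M$. Let $y_M=y_M[W_M]$ and $v_M=y_M-z_M$. Put
\begin{gather*}
Q=\sum_{L\leq M/4}v_L,\qquad\rho=\bar r_M+\sum_{L\leq M/4}\zeta_L,\\
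A=S_{K_0}\big(W_M\mathbf 1_{|W_M|\leq M^{2\gamma}}\big),\qquad A'=S_{K_0}\big(W_M\mathbf 1_{|W_M|\leq M^{\gamma}}\big).
\end{gather*}
Let $\eta_M$ and $\eta_M'$ be given by Lemma \ref{born} for the two choices
\begin{align*}
f_1&=3Q(2A+Q)+6(A+Q)z_{<M}-\kappa,&f_2&=3(A+Q),&\alpha&=M^{2\gamma+\eps},\\
f_1'&=3\rho(2A'+2Q+\rho+2z_{<M}),&f_2'&=3\rho,&\alpha'&=M^{2\eps}.
\end{align*}
A pair is replaced by $(0,0)$ on the event where it violates \eqref{ampl}. Finally we set
\[
\zeta_M=\xi_M+\eta_M+\eta'_M,\qquad q_M=v_M+\zeta_M .
\]
These functions are regular, Borel in $(g^L)_{L\leq M}$, and have spectrum in $|n|\leq4M$, so the induction can continue. They do not depend on the level attributed to the code. Observe that $v_M$ and $\eta_M$ do not depend on the $\bar r_L$.

By Lemma \ref{cover} and \eqref{netR}, at level $E$ and up to scale $M$ there are at most $\e^I$ sequences $(W_L)$ and at most $\e^{I'}$ codes, where we can take
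\[
EM^{1/2}\leq I\lea EM^{d-2-2\gamma},\qquad EM^{1/2}\leq I'\lea EM^{d-4\gamma}.
\]
We define $\Omega_N$ by the following requirements. The conclusions of Lemma \ref{free} hold. For all $M$, all dyadic $E$ and all codes of level $E$, the bounds \eqref{y2} for $v_M$ and \eqref{eta2} for $\eta_M$ hold with the parameter $2I$, and \eqref{eta2} for $\eta_M'$ holds with the parameter $2I'$. These last conditions fail with probability at most $3\sum_{M,E}\exp(-EM^{1/2})$. Hence $\PP(\Omega_N^c)\leq\exp(-N^c)$. From now on we work on $\Omega_N$, and the argument is deterministic.

\begin{lemm}\label{corr}
For every code of level $E\geq N^3$, we have $\|v_M\|_{\infty,*}\leq M^{\gamma-\nu}$ and $\|\zeta_M\|_{\infty,*}\leq M^{-\nu}$. Both $f=v_M$ and $f=\zeta_M$ satisfy
\begin{gather*}
\|f\|_{2,*}\leq E^{1/2}M^{-1/2-\nu},\qquad\|f\|_4\leq E^{1/4}M^{-1/4},\qquad\|f\|_8\leq E^{1/8}M^{-\nu},\\
\|(f,\dt f)(0)\|_{\HH^1}\leq E^{1/2}M^{-\nu}.
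\end{gather*}
Moreover
\begin{equation}\label{bornerr}
\|\Box(\eta_M+\eta_M')+(f_1+f_1')z_M+(f_2+f_2')\wick{z_M^2}\|_2\leq E^{1/2}M^{-\nu}.
\end{equation}
\end{lemm}
\begin{proof}
Lemmas \ref{free} and \ref{modul} give $\|v_M\|_{\infty,*}\lea M^\sigma$, $\|v_M\|_{2,*}\lea E^{1/2}M^{\sigma-1}$ and $\|(v_M,\dt v_M)(0)\|_{\HH^1}\lea E^{1/2}M^{-\delta}$. By interpolation $\|v_M\|_p\lea E^{1/p}M^{\sigma-2/p}$ for $p\geq2$. As $\sigma\leq1/4-\delta$, the claims on $v_M$ follow.

For $\zeta_M$ we argue by induction on $M$. We have $|Q|,|z_{<M}|\leq M^\gamma$, $|\rho|\leq2M^\eps$, $|A|\les M^{2\gamma}$ and $|A'|\les M^\gamma$. So both pairs satisfy \eqref{ampl}, and neither was replaced by zero. Also $\|A\|_4+\|Q\|_4+\kappa\les E^{1/4}$, whence $\|f_1\|_2+M^\gamma\|f_2\|_2\les M^\gamma E^{1/4}$. From \eqref{eta1}, Lemma \ref{free} and $4\gamma\leq1$ we get
\[
\|\eta_M\|_{\infty,*}\lea M^{-\delta},\qquad\|\eta_M\|_{2,*}\lea E^{1/4}M^{-1/2-\delta},\qquad
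\|\eta_M'\|_{\infty,*}+\|\xi_M\|_{\infty,*}\lea M^{-1/2-\delta}.
\]
The claims on $\zeta_M$, which has zero Cauchy data, follow by interpolation. Finally, the right-hand side of \eqref{eta2} is $\lea E^{1/2}M^{2\gamma+\sigma-1}$ for $\eta_M$, and $\lea E^{1/2}M^{-\delta}$ for $\eta_M'$. This proves \eqref{bornerr}.
\end{proof}

\subsection{The energy estimate}
\begin{proof}[Proof of Proposition \ref{apriori}]
Write $u=u_R$. All sums over $M$ or $L$ are now restricted to $(N,R]$. Put $b=u-\sum_Mz_M$, so that
\begin{equation}\label{eqb}
\Box b+b^3-\kappa b+\sum_M\big((3b^2-\kappa)z_M+3bZ_{2,M}+Z_{3,M}\big)=0 .
\end{equation}

\emph{Step 1: choice of a code.} Suppose the code has been chosen at the scales $L<M$, and let $w^M=b-\sum_{L<M}q_L$. This function differs from $u$ by a regular function. By \eqref{cubic} applied to $u$, it lies in $\cS(E')$ for some $E'$. So there is a least dyadic $E_M\geq1$ such that
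\[
[w^M-W_M]_M\leq2\quad\text{for some }W_M\in\DD_M(E_M),
\]
and we fix such a $W_M$. Then $\|S_{K_0}(w^M-W_M)\|_\infty\les\log M$. We choose $\bar r_M\in\mathcal R_M$ within uniform distance $M^{-1}$ of $S_{K_0}(w^M-W_M)$ at all the times $j/K_0$.

Having reached $M=R$, we set $q=\sum q_M$, $\zeta=\sum\zeta_M$ and
\[
w=b-q,\qquad E_w=\sup_{[0,T]}\EE(w)<\infty .
\]
Let $E$ be the least dyadic number which dominates $N^3$, $E_w$ and the finitely many $E_M$. Our code has level $E$, so Lemma \ref{corr} applies. Our aim is to prove that $E\les N^3+\EE(\varphi)$.

We have $w^M-w=\sum_{L\geq M}q_L$. The $\zeta_L$ contribute $O(N^{-\nu})$ to $[w^M-w]_M$. Next, $P_Kv_L$ vanishes unless $K\sim L$, and for $K\sim L\geq M$ we have $B_K\gtrsim L^{1/2}$, whereas $\|v_L\|_{\infty,*}\leq L^{1/4}$. Consequently
\begin{equation}\label{close}
[w^M-w]_M\leq1,\qquad[w-W_M]_M\leq3 .
\end{equation}
The first inequality, Lemma \ref{cover} and the minimality of $E_M$ show that, for dyadic $E'$,
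\begin{equation}\label{minimal}
w\in\cS(E')\quad\Longrightarrow\quad E_M\leq E'\ \text{ for all }M.
\end{equation}

\emph{Step 2: the equation for $w$.} Fix $M$, and write $W=W_M$, $y=y_M$ and $r=w-W=r_0+r_1+r_2$, where
\[
r_0=S_{K_0}r,\qquad r_1=(S_{8M}-S_{K_0})r,\qquad r_2=(1-S_{8M})r .
\]
All these functions have energy $\les E$. Interpolating the $L^2$ bounds given by the energy with \eqref{close}, we obtain for $K\leq M^{1+\gamma}$
\[
\|P_Kr\|_4+K^{-1}\|P_K\dt r\|_4\les E^{1/4}(B_K/K)^{1/2}.
\]
For larger $K$ we just use $\|P_Kr\|_4\les E^{1/4}$. By the definition of $B_K$,
\begin{equation}\label{rest}
\begin{gathered}
\|r_0\|_\infty\lea1,\qquad\|r_1\|_4\lea E^{1/4}M^{-\gamma},\qquad\|\dt(r_0+r_1)\|_4\lea E^{1/4}M^{1-\gamma},\\
\sum_{K\geq16M}K^{-1}\|P_Kr\|_4\lea E^{1/4}M^{-1-\gamma}.
\end{gathered}
\end{equation}
Put $\tilde w=w-r_0=W+r_1+r_2$. Inserting $b=w+q$ in \eqref{eqb} gives
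\begin{equation}\label{eqw}
\Box w+w^3=-H-\sum_MG_M,\qquad H=H_0+\sum_M(H_M+H_M'),
\end{equation}
where
\begin{align*}
G_M&=\Box y+3(W+r_2)^2y,\\
H_0&=3w^2\zeta+3wq^2+q^3-\kappa b,\\
H_M&=3\big(\tilde w^2-(W+r_2)^2\big)y+3(w^2-\tilde w^2)v_M,\\
H_M'&=\Box(\eta_M+\eta_M')+(3b^2-3\tilde w^2-\kappa)z_M+3bZ_{2,M}.
\end{align*}

\emph{Step 3: the term $H$.} We claim that
\begin{equation}\label{H}
\|H\|_2\les N^{-\nu}E^{1/2}.
\end{equation}
For $H_0$ this follows from $\|\zeta\|_\infty\les N^{-\nu}$, $\|q\|_8\les N^{-\nu}E^{1/8}$, $\|w\|_4+\|b\|_4\les E^{1/4}$ and $\kappa\les N^{-1/4}E^{1/4}$. Next,
\[
\|H_M\|_2\les E^{1/4}\big(\|r_1\|_4\|y\|_\infty+\|r_0\|_\infty\|v_M\|_4\big)\lea E^{1/2}M^{-\delta}.
\]
To treat $H_M'$, write
\[
b=\tilde w+Q+\rho+e,\qquad e=r_0-\bar r_M+\sum_{L>M/4}q_L .
\]
At the times $j/K_0$, the $L^2$ norm of $r_0-\bar r_M$ is $\les M^{-1}+\|w^M-w\|_2\les E^{1/2}M^{-1/2}$. Since $\|\dt r_0\|_2\les E^{1/2}$, we deduce $\|r_0-\bar r_M\|_2\les E^{1/2}M^{-2\gamma}$. Also $\|r_0-\bar r_M\|_\infty\lea1$. Together with Lemma \ref{corr}, this gives
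\[
\|e\|_2\les E^{1/2}M^{-2\gamma},\qquad\|e\|_4\lea E^{1/4}M^{-\gamma}.
\]
Moreover $\tilde w=(1-S_{K_0})w+S_{K_0}W$ and $\|W\mathbf 1_{|W|>\lambda}\|_2\les E^{1/2}/\lambda$. Hence
\[
\|\tilde w-A\|_2\les E^{1/2}M^{-2\gamma},\qquad\|\tilde w-A'\|_2\les E^{1/2}M^{-\gamma}.
\]
The difference between $H_M'$ and the function estimated in \eqref{bornerr} is exactly
\[
\big(6Q(\tilde w-A)+6\rho(\tilde w-A')+3e(2b-e)\big)z_M+3(\tilde w-A+e)Z_{2,M}.
\]
Since $|Q|\leq M^\gamma$, $|\rho|\lea1$, $|z_M|\lea M^\sigma$ and $|Z_{2,M}|\lea M^{2\sigma}$, its norm $\|\cdot\|_2$ is $\lea E^{1/2}M^{-\delta}$. Summing over $M$ proves \eqref{H}.

\emph{Step 4: the terms $G_M$.} From \eqref{y1} and $\|r_2\|_2\les E^{1/2}/M$ we get
\begin{equation}\label{G1}
\|G_M\|_2\lea E^{1/2}M^\sigma,\qquad\|G_M\|_{4/3}\lea E^{3/4}M^{\sigma-1}.
\end{equation}
For $K\geq16M$ we have $P_KG_M=3P_K\big(y\,(1-S_{K/8})[(W+r_2)^2]\big)$, and $\|\nabla(W+r_2)^2\|_{4/3}\les E^{3/4}$. So $\|P_KG_M\|_{4/3}\lea E^{3/4}M^\sigma/\max(K,M)$ for all $K$, and therefore
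\begin{equation}\label{G2}
\Big\|P_K\sum_MG_M\Big\|_{4/3}\les N^{-\nu}(E/K)^{3/4}.
\end{equation}
We now prove the main bound
\begin{equation}\label{work}
\Big|\int_0^t\!\!\int_{\T^d}\dt w\,G_M\Big|\lea EM^{-\delta},\qquad0\leq t\leq T.
\end{equation}
By the first bound in \eqref{G1}, a time interval of length $M^{-\gamma}$ contributes $\lea EM^{-\delta}$. We may thus assume $t\in M^{-\gamma}\N$. By \eqref{rest} and the second bound in \eqref{G1}, the part $\dt(r_0+r_1)$ of $\dt w$ also contributes $\lea EM^{-\delta}$. As $r_2$ and $y$ have disjoint spectra, the remaining part is
\[
\int_0^t\!\!\int\dt(W+r_2)\,G_M=\int_0^t\!\!\int\dt W(\Box y+3W^2y)+\int_0^t\!\!\int y\,\dt\big((W+r_2)^3-W^3\big).
\]
The first term vanishes by \eqref{orth}. In the second we integrate by parts in time, as in \cite{OP1}. Write $(W+r_2)^3-W^3=r_2\Theta$ with $\Theta=3W^2+3Wr_2+r_2^2$, so that $\|\nabla\Theta\|_{4/3}\les E^{3/4}$. If $f$ has spectrum in $|n|\leq2M$, then at every time, by \eqref{comm} and \eqref{rest},
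\[
\Big|\int r_2\Theta f\Big|\leq\sum_{K\geq16M}\Big|\int f\,P_Kr\,(1-S_{K/8})\Theta\Big|\lea EM^{-1-\gamma}\|f\|_{L^\infty}.
\]
We apply this with $f=y$ for the boundary terms, and with $f=\dt y$ for the time integral. Since $\|\dt y\|_\infty\lea M^{1+\sigma}$, we obtain \eqref{work}.

\emph{Step 5: conclusion.} The function $Y=u-w$ is regular. The difference $\EE(w)-\EE(u)$ is affine in $\nabla_{t,x}u$ and cubic in $u$, and $u^2\dt u\in L^\infty_tL^1_x$. So this difference is Lipschitz in time, and the equation for $u$ gives
\[
\frac d{dt}\Big(\EE(w)-\EE(u)+\frac32c_R\|u\|_{L^2}^2\Big)=\int\dt w\,(w^3-u^3+3c_Ru-\Box Y)=\int\dt w\,(\Box w+w^3).
\]
We integrate, and use the energy inequality for $u$ together with \eqref{eqw}, \eqref{H} and \eqref{work}. The data of $w$ are $\varphi$ plus those of $\Pi_Nz-q$, so $\EE(w)(0)\les\EE(\varphi)+N^3+N^{-\nu}E$ by Lemmas \ref{free} and \ref{corr}. Thus
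\[
E_w\les\EE(\varphi)+N^3+TN^{-\nu}E .
\]
To bound the $E_M$, split the function in \eqref{G2} according to whether its modulus exceeds $1$. This writes it as $F_1+F_2$ with $\|F_1\|_1+\|F_2\|_2^2\les N^{-\nu}E/K$. By \eqref{eqw}, \eqref{cubic} and \eqref{H}, it follows that $w\in\cS(E')$ for some dyadic $E'\les1+E_w+N^{-\nu}E$. By \eqref{minimal}, all the $E_M$ obey this bound. Altogether
\[
E\les\EE(\varphi)+N^3+N^{-\nu/2}E,
\]
with a constant independent of $N$, $R$ and $u$. Since $E$ is finite, $E\les\EE(\varphi)+N^3$ for $N$ large. Finally $U_R=w+q-\Pi_Nz$, and the proposition follows from Lemmas \ref{free} and \ref{corr}.
\end{proof}

\section{Removing the truncation}\label{s.lim}
\subsection{Deterministic preliminaries}\label{s.det}
For $0<\beta<1$, the norm of the Besov space $B^\beta_{1,\infty}$ is $\|f\|_{L^1}+\sup_h|h|^{-\beta}\|f(\cdot+h)-f\|_{L^1}$. This space pairs continuously with $W^{-\beta',\infty}$ when $\beta'<\beta$. The H\"older inequality and the bound $\|U(\cdot+h)-U\|_{L^3}\les|h|^{1/4}\|U\|_{H^{1/2}\cap L^6}$ give
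\begin{equation}\label{prod}
\begin{aligned}
\|ff'\|_{B^{1/2}_{1,\infty}}&\les\|f\|_{H^{1/2}}\|f'\|_{H^{1/2}},\\
\|Uff'\|_{B^{1/4}_{1,\infty}}&\les\|U\|_{H^{1/2}\cap L^6}\|f\|_{H^{1/2}\cap L^3}\|f'\|_{H^{1/2}\cap L^3}.
\end{aligned}
\end{equation}
Since $\sigma+\nu<1/4$, the first bound defines the distributions $U^2z$ and $U\wick{z^2}$ for $U\in H^{1/2}$. They depend continuously on $U\in H^{1/2}$ and on $z,\wick{z^2}$ in the spaces of \eqref{wick}.

When $d=4$ we use the Strichartz estimates \cite{KT} for the pairs $(3,6)$, $(6,3)$ and $(8/3,4)$, whose regularities are $1$, $1/2$ and $5/8$. By finite speed of propagation they hold on $\T^4$, on intervals $J=[t_0,t_1]$ of length at most $1$. If $\II_{t_0}$ is the Duhamel operator starting at $t_0$, they give on $J$
\begin{gather}
\|\II_{t_0}F\|_{L^3L^6}\les\|F\|_{L^1L^2},\qquad\|\II_{t_0}P_KF\|_{L^3L^6}\les K^{5/8}\|P_KF\|_{L^{8/5}L^{4/3}},\label{str1}\\
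\|\II_{t_0}F\|_{L^6(H^{1/2}\cap L^3)}\les\|F\|_{L^{6/5}(H^{-1/2}+L^{3/2})}.\label{str2}
\end{gather}
Estimate \eqref{str2} also holds for $d=3$, because then $H^{1/2}\subset L^3$. The following perturbation lemma is of the kind used in \cite{Po,OP2}.

\begin{lemm}\label{pert}
Let $d=4$. For each $E$ there are $\theta(E),C(E)>0$ with the following property. If $w\in L^3(J;L^6)$ solves $\Box w+w^3=F$, with $\EE(w)(t_0)\leq E$ and $\|\II_{t_0}F\|_{L^3(J;L^6)}\leq\theta(E)$, then $\|w\|_{L^3(J;L^6)}\leq C(E)$.
\end{lemm}
\begin{proof}
On $\R^4$, finite energy data generate a global solution of $\Box w+w^3=0$ whose $L^3(\R;L^6)$ norm is bounded by a nondecreasing function of the energy (\cite{BG,Na}; see \cite[Theorem 3.2]{DLM}). By a cut-off and finite speed of propagation, there is thus a solution $w_0$ of this equation on $J\times\T^4$, with the same data as $w$ at $t_0$, whose $L^3(J;L^6)$ norm is bounded in terms of $E$. By \eqref{str1}, the function $h(t)=\|w-w_0\|_{L^3([t_0,t];L^6)}$ satisfies
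\[
h(t)\leq\theta+C\int_{t_0}^t\|w_0\|_{L^6}^2\|w-w_0\|_{L^6}+Ch(t)^3 .
\]
Cut $J$ into $O_E(1)$ intervals $[s_j,s_{j+1}]$ on which $C\|w_0\|_{L^3L^6}^2\leq1/4$. As long as $Ch^2\leq1/4$, we have $h\leq C_E(\theta+h(s_j))$ on $[s_j,s_{j+1}]$. For $\theta$ small, a continuity argument concludes the proof.
\end{proof}

\subsection{Compactness}
We prove part (i) of Theorem \ref{main}. The wave $z(-t)$ has the same form as $z(t)$, so Proposition \ref{apriori} also holds for negative times, on events $\Omega_N^-$. Let $X$ be the least large dyadic integer such that $\Omega_N\cap\Omega_N^-$ occurs for all $N\geq X$. Then $\PP(X>\lambda)\leq C\e^{-\lambda^c}$. We work on the almost sure event where $X<\infty$ and \eqref{wick} holds.

Choosing $N\sim X+|t|^{1/\eps}$ gives \eqref{growth} for $U_R$, even with $\HH^{(1+\nu)/2}$ in place of $\HH^{1/2}$. The function $U_R$ solves \eqref{eq} with $z$ replaced by $\Pi_Rz$. By \eqref{prod} and \eqref{wick}, $\dt^2U_R$ is therefore bounded in $L^\infty_{loc}(\R;H^{-k})$ for some $k$. By interpolation, $(U_R,\dt U_R)$ is locally equicontinuous with values in $\HH^{1/2}$, and the Ascoli theorem gives the relative compactness.

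Let $U$ be the limit of a subsequence. It has data $\varphi$, and it satisfies \eqref{growth} by lower semicontinuity. Interpolating with the $L^4$ bound, we see that the subsequence converges in $\mathcal C(\R;L^3)$, so $U_R^3\to U^3$. The other terms converge in the sense of distributions by \eqref{prod} and \eqref{wick}. Hence $U$ solves \eqref{eq}.

\subsection{Uniqueness in dimensions three and four}
We first bound $U_R$ in $L^3_{loc}(\R;L^6)$, uniformly in $R$. In the decomposition $U_R=w+q-\Pi_Nz$ of Section \ref{s.unif}, the number $E$ is bounded independently of $R$, and so is $\|q\|_8$. Only $w$ remains to be estimated, and for $d=3$ the embedding $H^1\subset L^6$ suffices.

Let $d=4$. The local solution of \eqref{trunc} given by the Strichartz estimates conserves $\EE(u_R)-\frac32c_R\|u_R\|_{L^2}^2$. By Lemma \ref{pert} with $F=3c_Ru_R$, its $L^3L^6$ norm stays finite on bounded intervals. It is thus a global Leray solution, and the corresponding $w$ lies in $L^3([0,T];L^6)$. By \eqref{H}, \eqref{G2} and \eqref{str1}, the right-hand side $F$ of \eqref{eqw} satisfies
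\[
\|\II_{t_0}F\|_{L^3(J;L^6)}\les|J|E^{1/2}+|J|^{5/8}E^{3/4}\sum_KK^{5/8-3/4}.
\]
So Lemma \ref{pert} applies on intervals whose length depends only on $E$, which gives the required bound.

In both dimensions, every limit point of $(U_R)$ is therefore a solution in $L^3_{loc}(\R;L^6)$. Let $U,U'$ be two solutions in this class, with the same data at time $t_0$. Then $f=U-U'$ belongs to $L^6(J;H^{1/2}\cap L^3)$ and equals $-\II_{t_0}F$, where
\[
F=(U^2+UU'+U'^2)f+3(U+U')fz+3f\wick{z^2}.
\]
By the H\"older inequality, \eqref{prod} and duality, on any bounded time interval we have
\[
\|F(t)\|_{H^{-1/2}+L^{3/2}}\leq k(t)\|f(t)\|_{H^{1/2}\cap L^3},\qquad k=C\big(1+\|U\|_{L^6}^2+\|U'\|_{L^6}^2\big)\in L^{3/2}.
\]
Estimate \eqref{str2} then shows that $f=0$ on $J$ as soon as $\|k\|_{L^{3/2}(J)}$ is small. Iterating in both time directions gives $U=U'$. In particular $(U_R)$ has a single limit point, and so it converges. The proof of Theorem \ref{main} is complete.\qed

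\begin{thebibliography}{99}
\bibitem{BG} H. Bahouri, P. G\'erard. High frequency approximation of solutions to critical nonlinear wave equations. \emph{Amer. J. Math.} 121 (1999), 131--175.
\bibitem{Bo} C. Borell. The Brunn--Minkowski inequality in Gauss space. \emph{Invent. Math.} 30 (1975), 207--216.
\bibitem{Br1} B. Bringmann. Almost sure local well-posedness for a derivative nonlinear wave equation. \emph{Int. Math. Res. Not.} (2021).
\bibitem{Br2} B. Bringmann. Invariant Gibbs measures for the three-dimensional wave equation with a Hartree nonlinearity II: dynamics. \emph{J. Eur. Math. Soc.} 26 (2024).
\bibitem{BDNY} B. Bringmann, Y. Deng, A. Nahmod, H. Yue. Invariant Gibbs measures for the three dimensional cubic nonlinear wave equation. \emph{Invent. Math.} 236 (2024).
\bibitem{BTT} N. Burq, L. Thomann, N. Tzvetkov. Global infinite energy solutions for the cubic wave equation. arXiv:1210.2086.
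\bibitem{BT} N. Burq, N. Tzvetkov. Probabilistic well-posedness for the cubic wave equation. \emph{J. Eur. Math. Soc.} 16 (2014), 1--30.
\bibitem{CIP} M. Cadiot, A. D. Ionescu, S. Palasek. Finite-time blow-up for the real-valued defocusing energy-supercritical NLW. arXiv:2610.06678.
\bibitem{DNY} Y. Deng, A. Nahmod, H. Yue. Invariant Gibbs measures and global strong solutions for nonlinear Schr\"odinger equations in dimension two. \emph{Ann. of Math.} 200 (2024).
\bibitem{DLM} B. Dodson, J. L\"uhrmann, D. Mendelson. Almost sure scattering for the 4D energy-critical defocusing nonlinear wave equation with radial data. arXiv:1703.09655.
\bibitem{Fo} J. Forlano. Almost sure global well-posedness for the Benjamin--Bona--Mahony equation. arXiv:2609.36403.
\bibitem{GKOT} M. Gubinelli, H. Koch, T. Oh, L. Tolomeo. Global dynamics for the two-dimensional stochastic nonlinear wave equations. arXiv:2005.10570.
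\bibitem{KT} M. Keel, T. Tao. Endpoint Strichartz estimates. \emph{Amer. J. Math.} 120 (1998), 955--980.
\bibitem{La} M. Latocca. Almost sure existence of global solutions for supercritical semilinear wave equations. arXiv:1809.07061.
\bibitem{Na} K. Nakanishi. Scattering theory for the nonlinear Klein--Gordon equation with Sobolev critical power. \emph{Int. Math. Res. Not.} (1999), 31--60.
\bibitem{No} A. Novikoff. On convergence proofs on perceptrons. \emph{Proc. Sympos. Math. Theory of Automata} (1962), 615--622.
\bibitem{OOPT} T. Oh, M. Okamoto, O. Pocovnicu, N. Tzvetkov. A remark on randomization of a general function of negative regularity. arXiv:2309.16504.
\bibitem{OP1} T. Oh, O. Pocovnicu. Probabilistic global well-posedness of the energy-critical defocusing quintic nonlinear wave equation on $\R^3$. \emph{J. Math. Pures Appl.} 105 (2016), 342--366.
\bibitem{OP2} T. Oh, O. Pocovnicu. A remark on almost sure global well-posedness of the energy-critical defocusing nonlinear wave equations in the periodic setting. arXiv:1508.00826.
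\bibitem{OPT} T. Oh, O. Pocovnicu, N. Tzvetkov. Probabilistic local well-posedness of the cubic nonlinear wave equation in negative Sobolev spaces. arXiv:1904.06792.
\bibitem{OWZ} T. Oh, Y. Wang, Y. Zine. Three-dimensional stochastic cubic nonlinear wave equation with almost space-time white noise. arXiv:2106.11803.
\bibitem{Po} O. Pocovnicu. Almost sure global well-posedness for the energy-critical defocusing nonlinear wave equation on $\R^d$, $d=4$ and $5$. arXiv:1406.1782.
\end{thebibliography}
\end{document}
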